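# The sharp dependence on the complexity in weighted estimates for dyadic paraproducts and Haar shifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moraes and Pereyra proved that a dyadic paraproduct of complexity $(m,n)$ has norm at most $C(m+n+2)^5[w]_{A_2}\|b\|_{BMO}$ on $L^2(w)$. The best known bounds, for these operators and for cancellative Haar shifts, are linear in the complexity. We show that for both classes the exact order of the largest norm over $[w]_{A_2}\le Q$ is $Q\sqrt{\min(m+n+1,Q)}$. We also determine the exact order on $L^p(w)$ for every $1<p<\infty$, jointly in $m$, $n$ and the $A_p$ characteristic. Finally, we remove the complexity from the known bounds for $t$-Haar multipliers.

## 1. Introduction

Let $\mathcal D$ be the dyadic intervals of $\mathbb R$, and let $\mathcal D_j(L)$ be the dyadic subintervals of $L$ of length $2^{-j}|L|$. All intervals, maximal functions and weight classes in this paper are dyadic. The left and right halves of $I$ are $I_-$ and $I_+$, and
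$$h_I=|I|^{-1/2}(1_{I_+}-1_{I_-}),\qquad (f,g)=\int fg,\qquad \hat f(I)=(f,h_I),\qquad \langle f\rangle_I=\frac1{|I|}\int_If .$$
A weight is a locally integrable function that is positive almost everywhere, and $w(I)=\int_Iw$. With $M$ the maximal function, put
$$[w]_{A_p}=\sup_I\langle w\rangle_I\langle w^{1-p'}\rangle_I^{p-1},\qquad [w]_\infty=\sup_I\frac1{w(I)}\int_IM(1_Iw),\qquad \|b\|_{BMO}^2=\sup_R\frac1{|R|}\sum_{I\subset R}|\hat b(I)|^2 .$$

For integers $m,n\ge0$, a (cancellative) *Haar shift of complexity $(m,n)$* is an operator
$$S^{m,n}f=\sum_{L\in\mathcal D}\ \sum_{I\in\mathcal D_n(L),\,J\in\mathcal D_m(L)}c^L_{I,J}\,\hat f(I)\,h_J,\qquad |c^L_{I,J}|\le\frac{\sqrt{|I||J|}}{|L|}.$$
Let $\pi_bf=\sum_I\hat b(I)\langle f\rangle_Ih_I$. The *paraproducts of complexity $(m,n)$* of Moraes and Pereyra [MP] are the operators $\pi_b^{m,n}=S^{m,n}\pi_b$.

### Previous results

Write $k=m+n+1$. Beznosova [Be] proved the linear $A_2$ bound for $\pi_b$. The main theorem of [MP] is
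$$\|\pi_b^{m,n}\|_{L^2(w)}\le Ck^5[w]_{A_2}\|b\|_{BMO},$$
and its authors expected that $k^5$ could be replaced by $k$.

For Haar shifts, the linear $A_2$ bound was proved by Lacey, Petermichl and Reguera [LPR] with a constant exponential in $k$. Hytönen [H1] made the constant polynomial, and Hytönen, Pérez, Treil and Volberg [HPTV] made it quadratic. Hytönen et al. [HLM], and Treil [T] for $p=2$, obtained
$$\|S^{m,n}\|_{L^p(w)}\le C_p\,k\,[w]_{A_p}^{\max(1,1/(p-1))}.\tag{1.1}$$
Sparse domination with a constant linear in $k$ also holds for non-cancellative shifts; see Conde-Alonso and Rey [CR] and Culiuc, Di Plinio and Ou [CDO]. This gives (1.1) for $\pi_b^{m,n}$ when $\|b\|_{BMO}\le1$.

To my knowledge, (1.1) is the best known bound with the sharp power of $[w]_{A_p}$ for either class. Shifted square functions, as in [HLW], give bounds independent of $k$, but they lose the sharp power of the characteristic.

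### New results

**Theorem 1.** *Let $1<p<\infty$, $m,n\ge0$ and $Q\ge1$. Put $Q_*=Q^{1/(p-1)}$ and*
$$\Phi_p(m,n,Q)=Q_*\sqrt{\min(m+1,Q)}+Q\sqrt{\min(n+1,Q_*)} .$$
*Then, with constants depending only on $p$,*
$$\sup\|\pi_b^{m,n}\|_{L^p(w)\to L^p(w)}\ \asymp\ \sup\|S^{m,n}\|_{L^p(w)\to L^p(w)}\ \asymp\ \Phi_p(m,n,Q).$$
*The suprema are over all admissible coefficients $c^L_{I,J}$, all $w$ with $[w]_{A_p}\le Q$, and all $b$ with $\|b\|_{BMO}\le1$.*

In particular,
$$\boxed{\ \|\pi_b^{m,n}\|_{L^2(w)}\le C\min\Big\{\sqrt{m+n+1}\,[w]_{A_2},\ [w]_{A_2}^{3/2}\Big\}\|b\|_{BMO},\ }$$
and the same bound holds for Haar shifts. Thus the best constant in the linear $A_2$ bound has order $\sqrt k$, and the best exponent that is uniform in the complexity is $3/2$. For every $p$, the factor $k$ in (1.1) can be replaced by $\sqrt k$.

The upper bound follows from a two-weight estimate, Theorem 3 below. That estimate is of the $A_p$–$A_\infty$ type introduced in [HP, HL].

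The second theorem of [MP] concerns the *$t$-Haar multipliers*
$$T^{m,n}_{t,w}f(x)=\sum_L\ \sum_{I\in\mathcal D_n(L),\,J\in\mathcal D_m(L)}c^L_{I,J}\Big(\frac{w(x)}{\langle w\rangle_L}\Big)^t\hat f(I)h_J(x).$$
Let $[w]_{C_s}=\sup_I\langle w^s\rangle_I\langle w\rangle_I^{-s}$. The $L^2$ bound $C_qk^3[w]_{C_{2t}}^{1/2}[w^{2t}]_{A_q}^{1/2}$ was proved in [MP] for $q=2$, and by Beznosova, Moraes and Pereyra [BMP] for all $q>1$. See [CHMPW] for further results in complexity $(0,0)$. The paper [BMP] asks whether an $A_\infty$ characteristic can be used instead. Our lemmas give a short affirmative answer, with no dependence on the complexity.

**Theorem 2.** *There is an absolute constant $C$ such that, for all $t\in\mathbb R$ and $m,n\ge0$,*
$$\|T^{m,n}_{t,w}\|_{L^2\to L^2}\le C\,[w]_{C_{2t}}^{1/2}\,[w^{2t}]_\infty^{1/2}.$$

### Method

Ordinary sparse domination cannot prove Theorem 1, because its constant can be of order $k$ (Remark 7). We use instead a sparse form with variable coefficients. A single coefficient may be of order $k$, but the coefficients satisfy packing conditions with respect to both weights, so they cannot often be large.

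Several ingredients are known. Lemma 4 is a truncated form of Buckley's summation condition [Bu], and Lemma 5 uses Rubio de Francia's iteration. Freezing the local $A_p$ ratio comes from [LPR]. We also use the parallel stopping intervals of Lacey, Sawyer, Shen and Uriarte-Tuero, as presented in [H2].

Throughout, the constants implicit in $\lesssim$ depend only on $p$.

## 2. The two-weight theorem

### Standard facts

For a weight $u$, let $\langle f\rangle^u_I=u(I)^{-1}\int_Ifu$ and $M_uf=\sup_I1_I\langle|f|\rangle^u_I$. By Doob's inequalities, $M_u$ has weak type $(1,1)$ with constant $1$ and has norm at most $p'$ on $L^p(u)$.

The Carleson lemma, which follows from the layer-cake formula, says that for $\alpha_I\ge0$ and $\varphi\ge0$,
$$\sum_{I\subset R}\alpha_I\le C_0\,u(R)\ \text{ for all }R\quad\Longrightarrow\quad\sum_I\alpha_I\inf_I\varphi\le C_0\int\varphi u.\tag{2.1}$$

A family $\mathcal S\subset\mathcal D$ is *sparse* if its members $P$ contain pairwise disjoint sets of measure at least $|P|/2$. Integrating $M(1_Ru)$ and its powers over these sets, and using the weak type bound, gives
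$$\sum_{P\in\mathcal S,\,P\subset R}u(P)\le2[u]_\infty u(R),\qquad\sum_{P\in\mathcal S,\,P\subset R}|P|\langle u\rangle_P^\alpha\le\frac2{1-\alpha}|R|\langle u\rangle_R^\alpha\quad(0\le\alpha<1).\tag{2.2}$$

Finally,
$$1\le[w]_\infty\le4[w]_{A_p}.\tag{2.3}$$
Indeed, monotonicity of power means gives $\langle w\rangle_I\le[w]_{A_p}\langle w^{1/2}\rangle_I^2$, and $M$ has norm at most $2$ on $L^2$.

### Statement

A *coefficient system* $\theta=(\theta_I)_{I\in\mathcal D}$ is a family of linear functionals of one of two types:

- **Haar type:** $\theta_I(F)=\hat F(I)$.
- **Paraproduct type:** $\theta_I(F)=\beta_I\langle F\rangle_I$, where $\sum_{I\subset R}|\beta_I|^2\le|R|$ for all $R$.

Given two such systems $\theta,\theta'$, define
$$a_L=\frac1{|L|}\sum_{I\in\mathcal D_n(L)}|I|^{1/2}|\theta_I(F)|,\qquad a'_L=\frac1{|L|}\sum_{J\in\mathcal D_m(L)}|J|^{1/2}|\theta'_J(G)|,\qquad\Lambda(F,G)=\sum_{L}|L|a_La'_L .$$

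Let $T$ be $S^{m,n}$, $S^{m,n}\pi_b$ or $\pi_b^{\mathsf T}S^{m,n}$, where $\|b\|_{BMO}\le1$ and $\mathsf T$ denotes the transpose. For the corresponding choice of $\theta,\theta'$, the series for $(TF,G)$ is dominated term by term by $\Lambda(F,G)$. A bound for $\Lambda$ therefore gives both absolute convergence of that series and a bound for $T$.

**Theorem 3.** *Let $1<p<\infty$, and let $\sigma,w$ be weights for which $[\sigma]_\infty$, $[w]_\infty$ and $\mathcal A=\sup_I\langle w\rangle_I^{1/p}\langle\sigma\rangle_I^{1/p'}$ are finite. Put*
$$\mu=\min(m+1,[w]_\infty),\qquad\nu=\min(n+1,[\sigma]_\infty),$$
$$B=\mu^{1/2}+1_{\{p\ge2\}}\,\nu^{\frac12-\frac1p}\min(n+1,[w]_\infty)^{1/2},\qquad B'=\nu^{1/2}+1_{\{p\le2\}}\,\mu^{\frac12-\frac1{p'}}\min(m+1,[\sigma]_\infty)^{1/2}.$$
*Then*
$$\Lambda(f\sigma,gw)\lesssim\mathcal A\,\big(B[\sigma]_\infty^{1/p}+B'[w]_\infty^{1/p'}\big)\|f\|_{L^p(\sigma)}\|g\|_{L^{p'}(w)}.$$

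Below, "by symmetry" refers to the exchange $(p,\sigma,f,n,\theta)\leftrightarrow(p',w,g,m,\theta')$. It preserves $\mathcal A$ and $\Lambda$ and exchanges $B$ with $B'$.

**Proof of the upper bound in Theorem 1.** Take $\sigma=w^{1-p'}$, so that $\|f\sigma\|_{L^p(w)}=\|f\|_{L^p(\sigma)}$ and $\mathcal A\le Q^{1/p}$. By (2.3), $[w]_\infty\le4Q$ and $[\sigma]_\infty\le4Q_*$. Hence
$$\mathcal A[\sigma]_\infty^{1/p}\lesssim(QQ_*)^{1/p}=Q_*.$$
The first term of $B$ therefore contributes $\lesssim Q_*\min(m+1,Q)^{1/2}$.

The second term of $B$ occurs only for $p\ge2$, when $Q/Q_*=Q_*^{p-2}\ge1$. With $N=\min(n+1,Q_*)$ we have
$$\min(n+1,Q)\le NQ/Q_*,\qquad N^{\frac12-\frac1p}\le Q_*^{(p-2)/2}=(Q/Q_*)^{1/2}.$$
So this term contributes
$$\lesssim Q_*N^{\frac12-\frac1p}\min(n+1,Q)^{1/2}\le QN^{1/2}.$$

Thus $\mathcal AB[\sigma]_\infty^{1/p}\lesssim\Phi_p(m,n,Q)$. The term with $B'$ follows by symmetry, since $\Phi_{p'}(n,m,Q_*)=\Phi_p(m,n,Q)$. ∎

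## 3. Two lemmas

For a weight $F$ and a coefficient system $\theta$, put
$$E_I(F)=\frac{|\theta_I(F)|^2}{\langle F\rangle_I}.$$

**Lemma 4.** *For every weight $F$, every $R\in\mathcal D$, and all $\lambda>0$ and $y\ge0$,*
$$\sum_{I\subset R,\ \langle F\rangle_I\le\lambda}|\theta_I(F)|^2\le27\lambda F(R),\tag{3.1}$$
$$\sum_{I\subset R,\ \langle F\rangle_I\le2^y\langle F\rangle_R}E_I(F)\le C\min(1+y,[F]_\infty)\,F(R).\tag{3.2}$$

*Proof.* For the paraproduct type, (2.1) and the weak type inequality bound the left side of (3.1) by
$$\int_R\min(M(1_RF),\lambda)^2\le\int_0^\lambda2s\,\frac{F(R)}s\,ds=2\lambda F(R).$$

For the Haar type, let $\Psi(x)=x^2/(x+\lambda)$ for $x\ge0$. This function is convex, satisfies $0\le\Psi(x)\le x$, and has $\Psi''\ge2/(27\lambda)$ on $[0,2\lambda]$. The numbers
$$|I_-|\Psi(\langle F\rangle_{I_-})+|I_+|\Psi(\langle F\rangle_{I_+})-|I|\Psi(\langle F\rangle_I)$$
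are nonnegative, and by telescoping their sum over $I\subset R$ is at most $F(R)$. If $\langle F\rangle_I\le\lambda$, then the averages $\langle F\rangle_{I_\pm}=\langle F\rangle_I\pm|I|^{-1/2}\hat F(I)$ lie in $[0,2\lambda]$. The displayed number is then at least $|\hat F(I)|^2/(27\lambda)$. This proves (3.1).

For $j\in\mathbb Z$, let
$$\mathcal I_j=\{I\subset R:2^{j-1}<\langle F\rangle_I\le2^j\},\qquad\Omega_j=\{x\in R:M(1_RF)(x)>2^{j-1}\}.$$
The maximal members $R'$ of $\mathcal I_j$ are disjoint subsets of $\Omega_j$. Applying (3.1) in each of them gives
$$\sum_{I\in\mathcal I_j}E_I(F)\le54\sum_{R'}F(R')\le54\cdot2^j|\Omega_j|.$$
The sum over all $j$ is at most $C\int_RM(1_RF)\le C[F]_\infty F(R)$.

We also have $2^j|\Omega_j|\le\min(2^j|R|,2F(R))$, and only those $j$ with $2^{j-1}<2^y\langle F\rangle_R$ occur in (3.2). This gives the bound $C(1+y)F(R)$. ∎

**Lemma 5.** *Let $u$ be a weight.*

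*(a) Every nonzero $f\ge0$ in $L^p(u)$ can be written as $f_1-f_2$, where $f_i>0$, $\|f_i\|_{L^p(u)}\le5\|f\|_{L^p(u)}$ and $M_uf_i\le4p'f_i$.*

*(b) If $f>0$ and $M_uf\le\Gamma f<\infty$ almost everywhere, then $[fu]_\infty\le4\Gamma[u]_\infty$.*

*Proof.* (a) Choose a strictly positive $\tilde f\ge f$ whose norm is at most twice that of $f$. Put
$$f_2=\sum_{j\ge0}(2p')^{-j}M_u^j\tilde f,\qquad f_1=f+f_2.$$
Then $\|f_2\|_{L^p(u)}\le4\|f\|_{L^p(u)}$, $M_uf_2\le2p'f_2$, and $f_2\le f_1\le2f_2$. The claims follow.

(b) Let $F=fu$ and fix $R$. Starting from $R$, select recursively the maximal subintervals on which the average of $F$ more than doubles. The selected family $\mathcal P$ is sparse, and $M(1_RF)\le2\sum_{P\in\mathcal P}\langle F\rangle_P1_P$ on $R$. By (2.1) and (2.2),
$$\int_RM(1_RF)\le2\sum_{P\in\mathcal P}\langle f\rangle_P^u\,u(P)\le4[u]_\infty\int_R(M_uf)u\le4\Gamma[u]_\infty F(R).\qquad∎$$

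The form $\Lambda$ is subadditive and absolutely homogeneous in each variable. By Lemma 5(a), it suffices to prove Theorem 3 when
$$f,g>0,\qquad M_\sigma f\le\Gamma f,\qquad M_wg\le\Gamma g,\qquad\Gamma=4\max(p,p').\tag{3.3}$$
By monotone convergence, we may also restrict the sum defining $\Lambda$ to a finite family $\mathcal L$. We make both assumptions in Sections 4 and 5, and write
$$F=f\sigma,\qquad G=gw,\qquad\phi_P=\langle f\rangle_P^\sigma,\qquad\psi_P=\langle g\rangle_P^w .$$

## 4. A sparse form with packed coefficients

**Proposition 6.** *There are a finite sparse family $\mathcal S$ and numbers $\lambda_P\ge0$ and $e_P,e'_P\ge1$ such that*
$$\Lambda(F,G)=\sum_{P\in\mathcal S}\lambda_P|P|\langle F\rangle_P\langle G\rangle_P,\tag{4.1}$$
$$\lambda_P\lesssim\min\Big\{\sqrt{e_Pe'_P},\ \ \sqrt{e'_P}+\sqrt{ne_P},\ \ \sqrt{e_P}+\sqrt{me'_P}\Big\}.\tag{4.2}$$
*Moreover, for all $R\in\mathcal D$ and $y\ge0$,*
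$$\sum_{\substack{P\in\mathcal S,\ P\subset R\\\langle\sigma\rangle_P\le2^y\langle\sigma\rangle_R}}e_P\,\sigma(P)\lesssim\min(n+1+y,[\sigma]_\infty)\,\sigma(R),\tag{4.3}$$
$$\sum_{\substack{P\in\mathcal S,\ P\subset R\\\langle w\rangle_P\le2^y\langle w\rangle_R}}e'_P\,w(P)\lesssim\min(m+1+y,[w]_\infty)\,w(R).\tag{4.4}$$
*In particular, taking $R=P$ and $y=0$ gives $e_P\lesssim\nu$ and $e'_P\lesssim\mu$.*

*Proof.* **Construction.** Select the maximal members of $\mathcal L$. Once $P$ is selected, select its *stopping children*: the maximal dyadic $P'\subset P$ with
$$\langle F\rangle_{P'}>4\langle F\rangle_P\quad\text{or}\quad\langle G\rangle_{P'}>4\langle G\rangle_P.$$
Their total length is at most $|P|/2$, so the selected family is sparse.

Let $\mathcal L(P)$ consist of those $L\in\mathcal L$ for which $P$ is the smallest selected interval containing $L$. Let $\mathcal S$ consist of the selected $P$ with $\mathcal L(P)\ne\emptyset$. For $L\in\mathcal L(P)$,
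$$\langle F\rangle_L\le4\langle F\rangle_P,\qquad\langle G\rangle_L\le4\langle G\rangle_P.$$

Put $\mathcal I(P)=\bigcup_{L\in\mathcal L(P)}\mathcal D_n(L)$. An interval has only one $n$-th ancestor, so this union is disjoint, and the families $\mathcal I(P)$ are pairwise disjoint. Define
$$e_P=1+\frac1{F(P)}\sum_{I\in\mathcal I(P)}E_I(F),\qquad\lambda_P=\frac{\sum_{L\in\mathcal L(P)}|L|a_La'_L}{|P|\langle F\rangle_P\langle G\rangle_P},$$
and define $e'_P$ symmetrically. Then (4.1) holds.

**Proof of (4.2).** By Cauchy–Schwarz, $|L|a_L^2\le\langle F\rangle_L\sum_{I\in\mathcal D_n(L)}E_I(F)$. This and the symmetric inequality give
$$\sum_{L\in\mathcal L(P)}|L|a_L^2\le4e_P|P|\langle F\rangle_P^2,\qquad\sum_{L\in\mathcal L(P)}|L|(a'_L)^2\le4e'_P|P|\langle G\rangle_P^2.\tag{4.5}$$
Hence $\lambda_P\le4\sqrt{e_Pe'_P}$.

For the second bound, call $I\in\mathcal I(P)$ *low* if $\langle F\rangle_I\le4\langle F\rangle_P$, and *high* otherwise. Split $a_L=a_L^{\rm lo}+a_L^{\rm hi}$ accordingly. By Cauchy–Schwarz and (3.1),
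$$\sum_{L\in\mathcal L(P)}|L|(a_L^{\rm lo})^2\le\sum_{I\text{ low}}|\theta_I(F)|^2\lesssim|P|\langle F\rangle_P^2 .$$
By (4.5), the low part therefore contributes $\lesssim\sqrt{e'_P}$ to $\lambda_P$.

A high interval $I\in\mathcal D_n(L)$ lies in a stopping child $P'$ of $P$. Since $L\not\subset P'$, we have $I\subset P'\subsetneq L$. Thus $I\in\mathcal D_j(P')$ for some $0\le j<n$. It follows that $\sum_{I\text{ high}}F(I)\le nF(P)$, and so
$$\sum_{L\in\mathcal L(P)}|L|a_L^{\rm hi}=\sum_{I\text{ high}}F(I)^{1/2}E_I(F)^{1/2}\le\sqrt{ne_P}\,F(P).$$
For both types of system, $|\theta'_J(G)|\le|J|^{1/2}\langle G\rangle_J$. Hence $a'_L\le\langle G\rangle_L\le4\langle G\rangle_P$, and the high part contributes at most $4\sqrt{ne_P}$ to $\lambda_P$. The third bound follows by symmetry.

**Proof of (4.3).** Write $e_P=1+(e_P-1)$. For the first summand, apply (3.2) to the weight $\sigma$ and the paraproduct type system with $\beta_I^2=\frac12|I|1_{\mathcal S}(I)$. For this system $E_P(\sigma)=\sigma(P)/2$ on $\mathcal S$, so we obtain the required bound.

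For the second summand, (3.3) gives $f\ge\phi_R/\Gamma$ almost everywhere on $R$. Hence $\phi_P\ge\phi_R/\Gamma$ for every $P\subset R$. Divide the intervals in (4.3) into the classes
$$\mathcal S_j=\{P:2^j\le\Gamma\phi_P/\phi_R<2^{j+1}\},\qquad j\ge0.$$
If $P\in\mathcal S_j$ and $I\in\mathcal I(P)$, then
$$\langle F\rangle_I\le2^{n+2}\langle F\rangle_P=2^{n+2}\phi_P\langle\sigma\rangle_P\le2^{n+3+j+y}\langle F\rangle_R .$$
Lemma 5(b) gives $[F]_\infty\lesssim[\sigma]_\infty$. Using (3.2) and $F(R)=\phi_R\sigma(R)$, we obtain
$$\sum_{P\in\mathcal S_j}(e_P-1)\sigma(P)=\sum_{P\in\mathcal S_j}\frac1{\phi_P}\sum_{I\in\mathcal I(P)}E_I(F)\lesssim2^{-j}\min(n+4+j+y,[\sigma]_\infty)\,\sigma(R).$$
Summing over $j$ proves (4.3), and (4.4) follows by symmetry. ∎

## 5. Proof of Theorem 3

Put
$$\tau_P=\langle w\rangle_P^{1/p}\langle\sigma\rangle_P^{1/p'},\qquad\omega_P=|P|\langle\sigma\rangle_P\langle w\rangle_P=\tau_P\,\sigma(P)^{1/p}w(P)^{1/p'}.$$
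Then $\Lambda(F,G)=\sum_{P\in\mathcal S}\lambda_P\omega_P\phi_P\psi_P$. Fix $\tau=2^{-j}\mathcal A$ with $j\ge0$, and let
$$\mathcal S^\tau=\{P\in\mathcal S:\tau/2<\tau_P\le\tau\}.$$

### Step 1: a local estimate

Let $\mathcal C\subset\mathcal S^\tau$ have a member $H$ that contains all the others. We claim that
$$\sum_{P\in\mathcal C}\lambda_P\omega_P\lesssim\tau B\,X^{1/p}w(H)^{1/p'},\qquad\text{where }X=\sum_{P\in\mathcal C}e_P\sigma(P).\tag{5.1}$$

We have
$$\omega_P=\tau_P^p|P|\langle\sigma\rangle_P^{2-p}=\tau_P^{p'}|P|\langle w\rangle_P^{2-p'},$$
and one of the exponents $2-p$, $2-p'$ lies in $[0,1)$. So (2.2) gives
$$\sum_{P\in\mathcal S^\tau,\,P\subset R}\omega_P\lesssim\omega_R\qquad(R\in\mathcal S^\tau).$$
Apply this to the maximal members $R$ of $\mathcal C_i=\{P\in\mathcal C:2^i\le e_P<2^{i+1}\}$, where $i\ge0$. These are disjoint subsets of $H$, so Hölder's inequality yields
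$$\sum_{P\in\mathcal C_i}\omega_P\lesssim\tau\sum_R\sigma(R)^{1/p}w(R)^{1/p'}\le\tau\,2^{-i/p}X^{1/p}w(H)^{1/p'}.\tag{5.2}$$

*Case $p<2$.* On $\mathcal C_i$, (4.2) gives $\lambda_P\lesssim2^{i/2}\mu^{1/2}$. Since $\sum_{i\ge0}2^{i(1/2-1/p)}$ converges, (5.2) implies (5.1).

*Case $p>2$.* On $\mathcal C_i$ we have
$$\lambda_P\lesssim\mu^{1/2}+2^{i/2}\min(n+1,[w]_\infty)^{1/2}.$$
This follows from the first bound in (4.2) if $[w]_\infty\le n+1$, and from the second bound otherwise. The family $\mathcal C_i$ is empty unless $2^i\lesssim\nu$. Over these $i$,
$$\sum_i2^{-i/p}\lesssim1,\qquad\sum_i2^{i(1/2-1/p)}\lesssim\nu^{1/2-1/p}.$$
So (5.2) again implies (5.1).

*Case $p=2$.* Summing (5.2) would lose a logarithm, so we argue differently. Recall that $k=m+n+1$, and note that $\min(k,[w]_\infty)^{1/2}\le B$. Let
$$\mathcal C'=\{P\in\mathcal C:\langle w\rangle_P\le2^k\langle w\rangle_H\}.$$
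By (4.2), Cauchy–Schwarz, and (4.4) with $R=H$ and $y=k$,
$$\sum_{P\in\mathcal C'}\lambda_P\omega_P\lesssim\tau\sum_{P\in\mathcal C'}\big(e_P\sigma(P)\big)^{1/2}\big(e'_Pw(P)\big)^{1/2}\lesssim\tau B\,X^{1/2}w(H)^{1/2}.$$

The intervals of $\mathcal C\setminus\mathcal C'$ cover a set of measure at most $2^{-k}|H|$. By sparseness, their lengths sum to at most $2^{1-k}|H|$. Since $\lambda_P\lesssim k$ and $\omega_P=\tau_P^2|P|$,
$$\sum_{P\in\mathcal C\setminus\mathcal C'}\lambda_P\omega_P\lesssim k2^{-k}\tau^2|H|\lesssim\omega_H\le\tau X^{1/2}w(H)^{1/2}.$$
The last two steps use $H\in\mathcal C$ and $e_H\ge1$. As $B\ge1$, this proves (5.1).

### Step 2: summation

Define $\mathcal F\subset\mathcal S^\tau$ as follows. Select the maximal members of $\mathcal S^\tau$. Inside each selected $H$, select the maximal $P\in\mathcal S^\tau$ with $\phi_P>2\phi_H$, and repeat. Define $\mathcal G$ in the same way using $\psi$.

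The selected averages grow geometrically along chains, so $\sum_{H\in\mathcal G}\psi_H^{p'}1_H\lesssim(M_wg)^{p'}$. Therefore
$$\sum_{H\in\mathcal G}\psi_H^{p'}w(H)\lesssim\|g\|_{L^{p'}(w)}^{p'},\tag{5.3}$$
and the symmetric estimate holds for $\mathcal F$.

Assign each $P\in\mathcal S^\tau$ to the smallest $H\in\mathcal F\cup\mathcal G$ containing it. This partitions $\mathcal S^\tau$ into families $\mathcal C(H)$ with $H\in\mathcal C(H)$.

Suppose $H\in\mathcal G$, and let $H^*$ be the smallest member of $\mathcal F$ containing $H$. For $P\in\mathcal C(H)$, the smallest members of $\mathcal G$ and $\mathcal F$ containing $P$ are $H$ and $H^*$. Hence
$$\psi_P\le2\psi_H,\qquad\phi_P\le2\phi_{H^*},\qquad\phi_{H^*}\le\inf_PM_\sigma f.$$
By (5.1) and Hölder's inequality,
$$\sum_{H\in\mathcal G}\sum_{P\in\mathcal C(H)}\lambda_P\omega_P\phi_P\psi_P\lesssim\tau B\Big(\sum_{P\in\mathcal S}e_P\sigma(P)\inf_P(M_\sigma f)^p\Big)^{1/p}\Big(\sum_{H\in\mathcal G}\psi_H^{p'}w(H)\Big)^{1/p'}.$$

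Letting $y\to\infty$ in (4.3) gives $\sum_{P\subset R}e_P\sigma(P)\lesssim[\sigma]_\infty\sigma(R)$. By (2.1), Doob's inequality and (5.3), the last display is
$$\lesssim\tau B[\sigma]_\infty^{1/p}\|f\|_{L^p(\sigma)}\|g\|_{L^{p'}(w)}.$$
By symmetry, the sum over $H\in\mathcal F$ obeys the same bound with $B'[w]_\infty^{1/p'}$ in place of $B[\sigma]_\infty^{1/p}$. Summing over $\tau=2^{-j}\mathcal A$ proves Theorem 3. ∎

For $j\ge0$, let $\varepsilon_{j+1}=\sum_{I\in\mathcal D_j([0,1))}|I|^{1/2}h_I$. These are the Rademacher functions on $[0,1)$.

**Remark 7.** The coefficients $\lambda_P$ cannot be replaced by a constant of order $\sqrt k$, whatever dyadic sparse family is used. Take $m=n\ge1$, systems of Haar type, and
$$F=2^n1_{\{\varepsilon_{n+1}=\dots=\varepsilon_{2n}=1\}},\qquad G=2^n1_{\{\varepsilon_{n+1}=\dots=\varepsilon_{2n}=-1\}}.$$
Then $a_L=a'_L=1$ on the first $n$ generations of $[0,1)$, so $\Lambda(F,G)\ge n$. But $\langle F\rangle_P\langle G\rangle_P\le1$ for $P\subset[0,1)$, and this product equals $|P|^{-2}$ for $P\supset[0,1)$. Hence $\sum_{P\in\mathcal S}|P|\langle F\rangle_P\langle G\rangle_P\le3$ for every sparse $\mathcal S$.

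## 6. The lower bound

**Proposition 8.** *Given $p,m,n,Q$ as in Theorem 1, there is a weight $w$ with $[w]_{A_p}\le Q$ for which each of the three classes*
$$S^{m,n},\qquad S^{m,n}\pi_b,\qquad\pi_b^{\mathsf T}S^{m,n}\qquad(\|b\|_{BMO}\le1)$$
*contains an operator of norm $\gtrsim Q_*\sqrt{\min(m+1,Q)}$ on $L^p(w)$.*

This completes the proof of Theorem 1. The first two classes give the first term of $\Phi_p$.

For the second term, apply the proposition with $(p',n,m,Q_*)$ in place of $(p,m,n,Q)$, and call the resulting weight $\sigma$. Then $w=\sigma^{1-p}$ satisfies $[w]_{A_p}\le Q$. The transposes of the operators in the first and third classes are a shift and a paraproduct of complexity $(m,n)$. By duality, their norms on $L^p(w)$ are $\gtrsim Q\sqrt{\min(n+1,Q_*)}$.

### Proof of Proposition 8

If $Q$ is bounded in terms of $p$, take $w=1$ and $S^{m,n}f=(f,\varepsilon_{n+1})\varepsilon_{m+1}$. Take $b=\varepsilon_{n+1}$ for the second class and $b=\varepsilon_{m+1}$ for the third. Since $\pi_b1_{[0,1)}=b$, all three operators have norm at least $1$, which suffices.

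We may therefore assume that $Q$ is so large that
$$r=\min(m+1,\lfloor Q/2\rfloor)\ge1,\qquad\delta=\tfrac54(2/Q)^{1/(p-1)}\le2^{-p'-5}.$$
Put $\ell=m+n+r$. For a function $u$ on $[0,1)$, let $u_K$ denote its affine copy on an interval $K$.

**Step 1: two building blocks.** Let $\eta=1/(2r)$ and $v(x)=1+\eta x^{\eta-1}$ on $(0,1)$. Then $\int v=2$. By Jensen's inequality and $v\ge1$, the number $V=\int v^{1-p'}$ lies in $[2^{1-p'},1]$. Moreover,
$$\langle v\rangle_I\le2r\inf_Iv\qquad(I\subset[0,1)).\tag{6.1}$$
For $I=[0,a)$ this follows by direct integration. On every other dyadic interval, $v$ varies by a factor of at most $2$.

Next, let $Z=\{n+1,\dots,n+r\}\setminus\{m+1\}$ and
$$W=\sum_{i=n+1}^{n+r}\varepsilon_i,\qquad Y=\sum_{i\in Z}\varepsilon_i,\qquad\rho=1+\tfrac14\operatorname{sgn}Y,$$
where $\operatorname{sgn}0=0$. The function $\rho$ takes values in $[\frac34,\frac54]$, has mean $1$, and is independent of $\varepsilon_{m+1}$.

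We have $\mathbb EY^2=|Z|$ and $\mathbb EY^4\le3|Z|^2$, so Hölder's inequality gives $\mathbb E|Y|\ge\sqrt{|Z|/3}$. With $\chi=r-|Z|\in\{0,1\}$, it follows that
$$\mathbb E[\rho W\mid\varepsilon_{m+1}=1]=\chi+\tfrac14\mathbb E|Y|\ge\sqrt r/8.\tag{6.2}$$

**Step 2: the weight.** The only *base interval* of stage $0$ is $[0,1)$, and we set $\kappa_{[0,1)}=1$. Let $P$ be a base interval of stage $s$.

- Its *terminal intervals* are the left halves $U_-$ of the intervals $U\in\mathcal D_m(P)$.
- Its *successors* are the members of $\mathcal D_\ell(P)$ contained in the right halves $U_+$. These are the base intervals of stage $s+1$ inside $P$.

The terminal intervals and the successors partition $P$, and each kind covers half of it. The functions $\rho_P$ and $W_P$ are constant on each successor $P'$. Define
$$\kappa_{P'}=2(1-\delta)\,\rho_P|_{P'}\;\kappa_P .$$
Then
$$1\le\frac{\kappa_{P'}}{\kappa_P}\le\frac52,\qquad\sum_{P'\text{ successor of }P}\kappa_{P'}|P'|=(1-\delta)\kappa_P|P|.\tag{6.3}$$

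The terminal intervals of all stages partition $[0,1)$ up to a null set. On a terminal interval $K$ of a base interval $P$ of stage $s$, set
$$w=\kappa_P^{1-p}v_K,\qquad\sigma=w^{1-p'}=\kappa_Pv_K^{1-p'},\qquad G=(-1)^sv_K .$$
Extend $w$ and $\sigma$ with period $1$, extend $G$ by zero, and put $F=\sigma1_{[0,1)}$.

Let $D=V/(2\delta)$, so that $32\le2^{-p'}/\delta\le D\le1/(2\delta)$. From (6.3) we obtain
$$\sum_{P\text{ base}}\kappa_P|P|=\frac1\delta,\qquad\text{and for each base }P,\qquad\langle\sigma\rangle_P=D\kappa_P,\quad\langle w\rangle_P\le2\kappa_P^{1-p}.\tag{6.4}$$
Consequently $\|F\|_{L^p(w)}^p=D$ and $\|G\|_{L^{p'}(\sigma)}^{p'}=\sum_P\kappa_P|P|=1/\delta$. Thus
$$\|F\|_{L^p(w)}\|G\|_{L^{p'}(\sigma)}\le1/\delta.\tag{6.5}$$

We now check that $[w]_{A_p}\le Q$. By periodicity it suffices to consider $I\subset[0,1)$. If $I$ lies in a terminal interval, (6.1) gives $\langle w\rangle_I\langle\sigma\rangle_I^{p-1}\le2r\le Q$.

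Otherwise, let $P$ be the smallest base interval containing $I$. Then $I$ is a union of terminal intervals and successors of $P$. By (6.3) and (6.4),
$$\langle w\rangle_I\langle\sigma\rangle_I^{p-1}\le2\kappa_P^{1-p}\big(\tfrac52D\kappa_P\big)^{p-1}\le2\Big(\frac5{4\delta}\Big)^{p-1}=Q .$$

**Step 3: the symbols.** Write $U^j$ for the leftmost member of $\mathcal D_j(U)$. For every base interval $P$ and every $0\le j<r$, set
$$\hat b(I)=\sqrt{\frac{|I|}{3r}}\quad(I\in\mathcal D_{n+j}(P)),\qquad\widehat{b'}(U^j)=\sqrt{\frac{|U^j|}6}\quad(U\in\mathcal D_m(P)).$$
All other coefficients are zero. The intervals attached to $P$ in this way have lengths in $(2^{-\ell}|P|,|P|]$, so no coefficient is defined twice.

Fix $R$. For either symbol, the intervals attached to $P$ contribute at most $|P\cap R|/3$ to the sum of squared coefficients over subintervals of $R$. The base intervals contained in $R$ have total length at most $2|R|$. By the restriction on lengths, at most one base interval strictly containing $R$ contributes. Hence $\|b\|_{BMO}\le1$ and $\|b'\|_{BMO}\le1$.

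From now on, $\theta$ is either the Haar system or the paraproduct system of $b$. Likewise, $\theta'$ is either the Haar system or the paraproduct system of $b'$.

**Step 4: the coefficients of $F$.** We claim that, for each base interval $P$,
$$\sum_{j=0}^{r-1}\sum_{L\in\mathcal D_j(P)}|L|a_L=\sum_{j=0}^{r-1}\sum_{I\in\mathcal D_{n+j}(P)}|I|^{1/2}|\theta_I(F)|\ge\frac{\sqrt r}{16}\,\sigma(P).\tag{6.6}$$
For the paraproduct system, the sum equals $\sqrt{r/3}\,\sigma(P)$.

For the Haar system, the sum is at least $\int_P\sigma W_P$. By (6.2) and (6.4), the successors of $P$ contribute to this integral
$$(1-\delta)\sigma(P)\,\mathbb E[\rho W\mid\varepsilon_{m+1}=1]\ge\tfrac3{32}\sqrt r\,\sigma(P).$$
On the terminal intervals of $P$ we have $\sigma\le\kappa_P$. Their contribution is therefore at most
$$\kappa_P|P|\,\mathbb E|W|\le\frac{\sqrt r\,\sigma(P)}D\le\frac{\sqrt r\,\sigma(P)}{32}$$
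in absolute value. This proves (6.6).

**Step 5: the coefficients of $G$.** Let $P$ be a base interval of stage $s$, and let $U\in\mathcal D_m(P)$. We claim that
$$|U^j|^{1/2}|\hat G(U^j)|\ge\frac{|U|}8\quad\text{and}\quad\Big|\int_{U^j}G\Big|\ge\frac{|U|}8\qquad(0\le j<r).\tag{6.7}$$

The average of $G$ over a base interval of stage $s$ is
$$2(-1)^s\big(\tfrac12-\tfrac14+\tfrac18-\cdots\big)=\tfrac23(-1)^s.$$
Hence $\langle G\rangle_{U_-}=2(-1)^s$ and $\langle G\rangle_{U_+}=-\frac23(-1)^s$. For $j=0$, the two quantities in (6.7) are thus $\frac43|U|$ and $\frac23|U|$.

For $1\le j<r$, the interval $U^j$ lies in the terminal interval $U_-$. Integrating $v$ gives
$$|U^j|^{1/2}|\hat G(U^j)|=\frac{|U|}2\,2^{-(j-1)\eta}(2^{1-\eta}-1)\ge\frac{|U|}2\,2^{-1/2}(\sqrt2-1)\ge\frac{|U|}8 .$$
Since $G$ has constant sign on $U^j$, the quantity $|\int_{U^j}G|$ is at least as large. This proves (6.7).

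Now let $L\in\mathcal D_j(P)$ with $0\le j<r$. Since $j\le m$, the interval $L$ is a union of intervals $U\in\mathcal D_m(P)$. For each of them, $U^j\in\mathcal D_m(L)$. Summing (6.7) over these $U$ gives, for either choice of $\theta'$,
$$a'_L\ge\frac1{8\sqrt6}.\tag{6.8}$$

**Step 6: conclusion.** The families $\mathcal D_j(P)$, with $P$ a base interval and $0\le j<r$, are pairwise disjoint. By (6.4), (6.6) and (6.8),
$$\Lambda(F,G)\gtrsim\sqrt r\sum_{P\text{ base}}\sigma(P)=\frac{\sqrt r\,D}\delta .$$
Choose
$$c^L_{I,J}=\frac{\sqrt{|I||J|}}{|L|}\operatorname{sgn}\big(\theta_I(F)\theta'_J(G)\big).$$
In each of the three classes, this gives an operator $T$ with $(TF,G)=\Lambda(F,G)$. By (6.5),
$$\|T\|_{L^p(w)\to L^p(w)}\gtrsim D\sqrt r\gtrsim Q_*\sqrt{\min(m+1,Q)} .$$
This proves Proposition 8, and hence Theorem 1. ∎

## 7. Proof of Theorem 2

Let $u=w^{2t}$, and assume that $[w]_{C_{2t}}$ and $[u]_\infty$ are finite. We use the inequality
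$$\sum_J\frac{|\widehat{gu}(J)|^2}{\langle u\rangle_J}\le C[u]_\infty\|g\|_{L^2(u)}^2 .\tag{7.1}$$
This is a dual form of the known $A_\infty$ lower bound for the dyadic square function (see [W]). It also follows from our lemmas, as we now show.

By Lemma 5(a), we may assume that $g>0$ and $M_ug\le8g$. Put $G=gu$ and use the Haar system. Lemmas 4 and 5(b) give
$$\sum_{J\subset R}E_J(G)\le C[u]_\infty G(R)\qquad\text{for all }R.$$
The left side of (7.1) equals $\sum_JE_J(G)\langle g\rangle_J^u$. By (2.1), this is at most
$$C[u]_\infty\int(M_ug)\,G\le8C[u]_\infty\|g\|_{L^2(u)}^2,$$
which proves (7.1).

Every function in $L^2(\mathbb R)$ has the form $gw^t$, with $\|gw^t\|_2=\|g\|_{L^2(u)}$. Cauchy–Schwarz in $I$ and in $J$ gives
$$|(T^{m,n}_{t,w}f,gw^t)|\le\sum_L\frac{\langle u\rangle_L^{1/2}}{\langle w\rangle_L^t}\Big(\sum_{I\in\mathcal D_n(L)}|\hat f(I)|^2\Big)^{1/2}\Big(\sum_{J\in\mathcal D_m(L)}\frac{|\widehat{gu}(J)|^2}{\langle u\rangle_J}\Big)^{1/2}.$$
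The first factor is at most $[w]_{C_{2t}}^{1/2}$. Cauchy–Schwarz in $L$, Bessel's inequality and (7.1) bound the sum by
$$C[w]_{C_{2t}}^{1/2}[u]_\infty^{1/2}\|f\|_2\|g\|_{L^2(u)}.\qquad∎$$
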